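\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{problem}[theo]{Problem}

\newcommand{\co}{\mathrm{co}}
\newcommand{\exco}{\mathrm{exco}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Generalized Triangles in $\ell_2$-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_5$ be the $3$-graph with edges $123,124,345$. Balogh, Clemen and Lidick\'y proved that, for sufficiently large $n$, the balanced complete $3$-partite $3$-graph has the largest codegree squared sum among $F_5$-free $3$-graphs on $n$ vertices. We solve this problem for every $n$. Their conclusion holds for $n\geq 22$, while for $5\leq n\leq 21$ the only extremal $3$-graph is the full star. More generally, for all $n\geq 5$ and all real $p\geq 1$, every $F_5$-free $3$-graph maximizing the $\ell_p$-norm of the codegree vector is a full star or is complete $3$-partite.

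For large $n$ we also solve the $\ell_2$-norm problem for the $k$-uniform generalized triangle with $k=4,5,6$. It turns out that the balanced complete $k$-partite $k$-graph is extremal if and only if $k\leq 5$. For $k=6$ the extremal hypergraph is a blow-up of the Witt design on twelve points.
\end{abstract}

\section{Introduction}

Let $G$ be a $k$-uniform hypergraph, or $k$-graph. The \emph{codegree} $d(S)$ of a set $S$ of $k-1$ vertices counts the edges that contain $S$. The classical Tur\'an problem asks for the largest sum of codegrees in an $H$-free $k$-graph. Balogh, Clemen and Lidick\'y~\cite{BCLtetra,BCL} proposed to maximize instead the \emph{codegree squared sum}
\[
\co_2(G)=\sum_{S\in\binom{V(G)}{k-1}}d(S)^2 .
\]
As in their papers, $\exco_2(n,H)$ is the maximum of $\co_2(G)$ over $H$-free $k$-graphs $G$ on $n$ vertices, and $\sigma(H)$ is the limit of $\exco_2(n,H)/\big(\binom{n}{k-1}(n-k+1)^2\big)$.

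The \emph{generalized triangle} $T_k$ is the $k$-graph with the three edges
\[
\{1,\dots,k-1,k\},\qquad \{1,\dots,k-1,k+1\},\qquad \{k,k+1,\dots,2k-1\}.
\]
The $3$-graph $T_3$ is usually called $F_5$. Write $S_n^k$ for the balanced complete $k$-partite $k$-graph on $n$ vertices, and $S_n=S_n^3$. By \cite[Theorem~1.3]{BCL}, there is an $n_0$ such that for $n\geq n_0$ the only $F_5$-free $3$-graph attaining $\exco_2(n,F_5)$ is $S_n$. Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko~\cite{CILLP} replaced the squares by $p$-th powers. They showed that some complete $3$-partite $3$-graph is extremal when $p\geq 1$ and $n\geq n_0(p)$. Both proofs go through stability, and neither specifies $n_0$.

Our first result settles the problem for all $n$. Only $n\geq5$ is of interest, since $F_5$ has five vertices. The \emph{full star} $Z_n$ is the $n$-vertex $3$-graph of all triples through a fixed vertex. It is $F_5$-free, because no vertex lies in all edges of $F_5$.

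\begin{theo}\label{thm:two}
We have
\[
\exco_2(n,F_5)=
\begin{cases}
\binom{n-1}{2}(2n-3) & \text{if } 5\leq n\leq 21,\\[3pt]
n\lfloor\frac n3\rfloor\lfloor\frac{n+1}3\rfloor\lfloor\frac{n+2}3\rfloor & \text{if } n\geq 22.
\end{cases}
\]
The unique extremal $3$-graph is $Z_n$ in the first case and $S_n$ in the second.
\end{theo}

In fact, stars and complete $3$-partite $3$-graphs are the only candidates for every increasing convex function of the codegrees. For a $3$-graph $G$ put $\co_f(G)=\sum f(d(x,y))$, where the sum runs over all unordered pairs of vertices.

\begin{theo}\label{thm:convex}
Let $n\geq5$, and let $f\colon\{0,\dots,n-2\}\to\mathbb R$ be strictly increasing and convex. Every $3$-graph that maximizes $\co_f$ among $F_5$-free $3$-graphs on $n$ vertices is a full star or is complete $3$-partite.
\end{theo}

Taking $f(d)=d^p$ covers all $\ell_p$-norms with $1\leq p<\infty$. It also locates the threshold in the result of \cite{CILLP}.

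\begin{corl}\label{cor:p}
Let $n_0(p)$ be the least integer such that, for $f(d)=d^p$ and all $n\geq n_0(p)$, every maximizer in Theorem~\ref{thm:convex} is complete $3$-partite. Then $n_0(p)=(\ee^2+o(1))p^2$ as $p\to\infty$.
\end{corl}

Next we find the uniformities to which the theorem of Balogh, Clemen and Lidick\'y extends. The \emph{Witt design} $W_6$ is the $6$-graph on $12$ vertices in which every $5$-set lies in exactly one edge. It is unique up to isomorphism, and its automorphism group is $5$-transitive~\cite{Witt}. Let $W_{6,n}$ be the balanced $n$-vertex blow-up of $W_6$, where for $n\equiv6\pmod{12}$ we require the six larger classes to correspond to an edge. By $5$-transitivity, this defines $W_{6,n}$ up to isomorphism.

\begin{theo}\label{thm:higher}
The following statements hold.
\begin{itemize}
\item[(a)] For $k\in\{4,5\}$ and large $n$, the only $T_k$-free $k$-graph attaining $\exco_2(n,T_k)$ is $S_n^k$.
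\item[(b)] For large $n$, the only $T_6$-free $6$-graph attaining $\exco_2(n,T_6)$ is $W_{6,n}$.
\item[(c)] For every fixed $k\geq6$ we have $\exco_2(n,T_k)\geq(\frac{33}{32}-o(1))\co_2(S_n^k)$.
\end{itemize}
In particular, $\sigma(T_4)=3/128$, $\sigma(T_5)=24/3125$ and $\sigma(T_6)=55/20736$.
\end{theo}

The case $k=5$ separates the two norms: the $T_5$-free $5$-graphs with the most edges are blow-ups of a Steiner system on eleven points~\cite{FFWitt,NY}. Earlier work on the $\ell_1$-norm is discussed in the relevant sections.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:F5} contains the proofs of Theorems~\ref{thm:two} and~\ref{thm:convex} and of Corollary~\ref{cor:p}. In Section~\ref{sec:packings} we solve a weighted problem, from which Theorem~\ref{thm:higher} is derived in Section~\ref{sec:higher}. We close with open problems in Section~\ref{sec:discussion}.

\section{Preliminaries}\label{sec:prelim}

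\subsection{Terminology and notation}
Let $G$ be a $k$-graph on $n$ vertices. We identify $G$ with its edge set.
\begin{itemize}
\item For a $(k-1)$-set $S$, let $N(S)$ be the set of vertices $v$ with $S\cup\{v\}\in G$. Thus $d(S)=|N(S)|$.
\item The \emph{link} $L(v)$ is the family of $(k-1)$-sets $S$ with $v\in N(S)$.
\item Two distinct vertices are \emph{adjacent} if some edge contains both.
\item An edge $e$ is \emph{separated} if, for each $v\in e$, no vertex of $N(e\setminus\{v\})$ is adjacent to $v$. We call $G$ \emph{separated} if all of its edges are, that is, if no set $N(S)$ contains two adjacent vertices. In \cite{FFWitt,NY} such $k$-graphs are called $\Sigma_k$-free. They are $T_k$-free.
\item A \emph{packing} is a $k$-graph in which all codegrees are at most $1$.
\item A \emph{blow-up} of a $k$-graph $H$ replaces the vertices of $H$ by disjoint classes, and each edge by the complete $k$-partite $k$-graph on the corresponding classes. It is \emph{balanced} if the class sizes differ by at most one.
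\end{itemize}
Note that adding or deleting one edge changes $\co_2(G)$ by at most $2kn$.

\subsection{Weighted hypergraphs}
Let $\Delta_h$ be the set of nonnegative vectors in $\mathbb R^h$ with coordinate sum $1$. For $S\subseteq[h]$ write $x^S=\prod_{i\in S}x_i$ and $x(S)=\sum_{i\in S}x_i$. For a $k$-graph $H$ on $[h]$, set
\[
\Lambda_H(x)=\sum_{e\in H}x^e\,x(e).
\]
This polynomial is homogeneous of degree $k+1$, and it is convex in each variable on the nonnegative orthant. Suppose that $H$ is a packing and $B$ is its blow-up with class sizes $y_1,\dots,y_h$. Every nonempty set $N(S)$ in $B$ is a single class. Hence $B$ is separated and
\begin{equation}\label{eq:blowup}
\co_2(B)=\Lambda_H(y).
\end{equation}

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:convex}}\label{sec:F5}

Bollob\'as~\cite{Bol} showed that $S_n$ has the most edges among separated $3$-graphs. Frankl and F\"uredi~\cite{FF} obtained the same conclusion for $F_5$-free $3$-graphs when $n\geq3000$, and Keevash and Mubayi~\cite{KM} when $n\geq33$. Goldwasser~\cite{Gold} determined the Tur\'an number of $F_5$ for all $n$; this corresponds to linear $f$ in Theorem~\ref{thm:convex}. Our proof uses none of these results. We choose a random edge, one vertex at a time, and compare the probability of each edge with its contribution to $\co_f$.

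Throughout this section, $G$ is an $F_5$-free $3$-graph on $n\geq5$ vertices. The absence of $F_5$ means that
\begin{equation}\label{eq:free}
N(x,y)\subseteq\{u,v\}\quad\text{for all distinct } x,y\in N(u,v).
\end{equation}
Call an edge \emph{thin} if one of its pairs has codegree $1$. By \eqref{eq:free}, all six pairs in a copy of the complete $3$-graph $K_4^3$ have codegree exactly $2$.

\begin{lemma}\label{lem:types}
Every edge of $G$ is thin, lies in a copy of $K_4^3$, or is separated.
\end{lemma}
\begin{proof}
Let $xyz$ be neither thin nor separated, say $x'\in N(y,z)$ is adjacent to $x$. By \eqref{eq:free} we have $N(x,x')\subseteq\{y,z\}$, so we may assume that $xx'y\in G$. Now $x,z\in N(x',y)$, and hence $N(x,z)\subseteq\{x',y\}$. Since $d(x,z)\geq2$, we get $xx'z\in G$. Thus $\{x,x',y,z\}$ spans a $K_4^3$.
\end{proof}

Let $\nu(x)$ be the number of vertices adjacent to $x$. For an edge $e=xyz$, write $a=d(y,z)$, $b=d(x,z)$, $c=d(x,y)$, and define
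\[
P(e)=\frac1n\left[\frac1{\nu(x)}\Big(\frac1b+\frac1c\Big)+\frac1{\nu(y)}\Big(\frac1a+\frac1c\Big)+\frac1{\nu(z)}\Big(\frac1a+\frac1b\Big)\right].
\]
Choose uniformly a vertex $v_1$, then a vertex $v_2$ adjacent to $v_1$, and then a vertex $v_3\in N(v_1,v_2)$; stop without an outcome if $v_1$ is isolated. Then $P(e)$ is the probability that $\{v_1,v_2,v_3\}=e$. Therefore
\begin{equation}\label{eq:total}
\sum_{e\in G}P(e)\leq1.
\end{equation}
Since $\nu\leq n-1$, every edge satisfies
\begin{equation}\label{eq:trivial}
P(e)\geq\binom n2^{-1}\Big(\frac1a+\frac1b+\frac1c\Big).
\end{equation}
For separated edges we need a different bound.

\begin{lemma}\label{lem:sep}
Let $e=xyz$ be a separated edge. Then $N(y,z)$, $N(x,z)$ and $N(x,y)$ are pairwise disjoint. Moreover, there are integers $a'\geq a$, $b'\geq b$, $c'\geq c$ with $a'+b'+c'=n$ such that
\[
P(e)\geq\frac1{a'b'c'},
\]
and this inequality is strict if $a+b+c<n$.
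\end{lemma}
\begin{proof}
All vertices of $N(x,y)\cup N(x,z)$ are adjacent to $x$, and no vertex of $N(y,z)$ is. By symmetry, the three sets are disjoint, and $\nu(x)\leq n-a$, $\nu(y)\leq n-b$, $\nu(z)\leq n-c$. Hence $a+b+c\leq n$ and $nP(e)\geq Q(a,b,c)$, where
\[
Q(a,b,c)=\frac1{n-a}\Big(\frac1b+\frac1c\Big)+\frac1{n-b}\Big(\frac1a+\frac1c\Big)+\frac1{n-c}\Big(\frac1a+\frac1b\Big).
\]
If $a+b+c=n$, then $Q(a,b,c)=\frac1{bc}+\frac1{ac}+\frac1{ab}=\frac n{abc}$.

It remains to show that, for positive integers with $a+b+c<n$, adding $1$ to a smallest argument strictly decreases $Q$; this step can then be repeated until the sum is $n$. Let $a\leq b,c$. We have
\[
Q(a,b,c)-Q(a+1,b,c)=R(b)+R(c),\qquad R(t)=\frac1{a(a+1)(n-t)}-\frac1{t(n-a-1)(n-a)}.
\]
Since $n\geq\max\{5,3a+1\}$, we have $a+1<n-a-1$. For $t\in\{b,c\}$ we also have $a\leq t$ and $n-t\leq n-a$. Thus $R(b)$ and $R(c)$ are positive.
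\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
We may assume that $f(0)=0$. Then $g(d)=f(d)/d$ is positive and nondecreasing for $d\geq1$. Give an edge with codegrees $a,b,c$ the weight $w(e)=g(a)+g(b)+g(c)$, so that $\co_f(G)=\sum_{e\in G}w(e)$. For the full star, and for the complete $3$-partite $3$-graph $K_{a,b,c}$ with class sizes $a,b,c$, this gives
\[
\co_f(Z_n)=\binom{n-1}2\big(g(1)+2g(n-2)\big),\qquad \co_f(K_{a,b,c})=abc\big(g(a)+g(b)+g(c)\big).
\]
Let $M$ be the largest of these values, where $a,b,c\geq1$ and $a+b+c=n$. Let $G$ be a maximizer, so that $\co_f(G)\geq M$.

Suppose first that $n\leq6$ and that a $4$-set $K$ spans a $K_4^3$. An edge not contained in $K$ meets $K$ in at most one vertex. There is no such edge if $n=5$, and by \eqref{eq:free} there is at most one if $n=6$. So $|G|\leq n-1$ and all codegrees are at most $2$. This gives $\co_f(G)\leq3(n-1)g(2)<\co_f(Z_n)$, a contradiction. Hence, if $G$ contains a $K_4^3$, then $n\geq7$.

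We now prove that every edge satisfies
\begin{equation}\label{eq:key}
w(e)\leq M\,P(e).
\end{equation}
By Lemma~\ref{lem:types}, there are three cases.

\medskip\noindent
Case 1: $e$ is thin.

We have $w(e)\leq g(1)+2g(n-2)\leq M/\binom{n-1}2$. By \eqref{eq:trivial},
\[
P(e)\geq\binom n2^{-1}\Big(1+\frac2{n-2}\Big)=\binom{n-1}2^{-1}.
\]
So \eqref{eq:key} holds, and equality requires the codegrees of $e$ to be $1,n-2,n-2$.

\medskip\noindent
Case 2: $e$ lies in a $K_4^3$.

Here $w(e)=\frac32f(2)$, so $w(e)\leq\binom n2f(2)P(e)$ by \eqref{eq:trivial}. Convexity gives $f(n-2)\geq f(2)+(n-4)(f(2)-f(1))$. As $n\geq7$,
\[
M-\binom n2f(2)\geq\binom{n-1}2f(1)+(n-1)f(n-2)-\binom n2f(2)\geq\frac{(n-1)(n-6)}2\big(f(2)-f(1)\big)>0.
\]
So \eqref{eq:key} holds strictly.

\medskip\noindent
Case 3: $e$ is separated.

With $a',b',c'$ from Lemma~\ref{lem:sep},
\[
w(e)\leq g(a')+g(b')+g(c')\leq\frac M{a'b'c'}\leq M\,P(e),
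\]
and equality requires $a+b+c=n$.

\medskip
Summing \eqref{eq:key} and using \eqref{eq:total} gives $\co_f(G)\leq M$. Hence \eqref{eq:key} is an equality for every edge. In particular, Case~2 does not occur.

Suppose that $G$ has a thin edge $xyz$, say with $d(y,z)=1$. Then $d(x,y)=d(x,z)=n-2$. An edge avoiding $x$ and $y$ would lie inside $N(x,y)$, contrary to \eqref{eq:free}. Likewise, no edge avoids $x$ and $z$. So an edge avoiding $x$ would contain both $y$ and $z$, which is impossible as $N(y,z)=\{x\}$. Thus $G$ is contained in a full star.

If $G$ has no thin edge, then $G$ is separated. For any edge $xyz$, the sets $N(y,z)$, $N(x,z)$ and $N(x,y)$ partition $V(G)$, and none of them contains two adjacent vertices. Thus $G$ is $3$-partite. Since adding an edge strictly increases $\co_f$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have $\co_2(K_{a,b,c})=nabc$, which is largest only for $S_n$. By Theorem~\ref{thm:convex} it remains to compare $\co_2(S_n)$ with $\co_2(Z_n)=\frac12(n-1)(n-2)(2n-3)$. Considering the residue of $n$ modulo $3$, we see that
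\[
\frac{n(n+1)^2(n-2)}{27}\leq\co_2(S_n)\leq\frac{n^4}{27}.
\]
The lower bound exceeds $\co_2(Z_n)$ if $2n^3-50n^2+137n-81>0$. This polynomial equals $29$ at $n=22$ and is increasing from there on.

The logarithmic derivative of $\co_2(Z_n)/n^4$ with respect to $n$ is
\[
\frac1n\Big(\frac1{n-1}+\frac2{n-2}+\frac3{2n-3}-1\Big).
\]
The bracket is decreasing, so on $[5,21]$ the ratio is smallest at an endpoint. The two endpoint values, $42/5^4$ and $7410/21^4$, both exceed $1/27$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:p}]
Let $f(d)=d^p$. All estimates below are for $p\to\infty$, uniformly in $n\geq p^2$. We have $\co_f(Z_n)=\binom{n-1}2+(n-1)(n-2)^p=(1+o(1))n^{p+1}$. Bounding $a^pbc$ by $a\cdot a^{p-1}(n-a)^2/4$, and similarly for the other two terms, we get
\[
\co_f(K_{a,b,c})\leq\frac n4\max_{0\leq t\leq n}t^{p-1}(n-t)^2=\frac{(p-1)^{p-1}}{(p+1)^{p+1}}n^{p+2}=(1+o(1))\frac{n^{p+2}}{\ee^2p^2}.
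\]
The choice $b=c=\lfloor n/p\rfloor$ attains this asymptotically. So the best complete $3$-partite value is $(1+o(1))n/(\ee^2p^2)$ times $\co_f(Z_n)$, and Theorem~\ref{thm:convex} completes the proof.
\end{proof}

\section{Weighted Packings}\label{sec:packings}

Sidorenko~\cite{Sid} for $k=4$, and Frankl and F\"uredi~\cite{FFWitt} for $k=5,6$, found the Tur\'an density of $T_k$ by maximizing $\sum_{e\in H}x^e$ over packings $H$. Here we solve the corresponding problem for $\Lambda_H$.

Let $k\in\{4,5,6\}$. For $k\in\{4,5\}$, let $W_k$ be a single edge on $k$ vertices. Write $W=W_k$, and let $m\in\{4,5,12\}$ be its number of vertices. In all three cases every $(k-1)$-set of vertices lies in exactly one edge of $W$. The value of $\Lambda_W$ at the uniform vector is
\[
\lambda=\binom m{k-1}m^{-(k+1)},
\]
which equals $4^{-4}$, $5^{-5}$ and $66/12^6=\frac{33}{32}6^{-6}$ for $k=4,5,6$, respectively.

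\begin{theo}\label{thm:weighted}
Let $H$ be a $k$-uniform packing on $[h]$ and let $x\in\Delta_h$. Then $\Lambda_H(x)\leq\lambda$. If equality holds, then the support of $x$ induces a copy of $W$, and $x$ is uniform on it.
\end{theo}

To exclude large supports we add up partial derivatives, an idea taken from \cite{FFWitt}. Put
\[
\beta(h)=\max_{1\leq j\leq h}\binom j{k-1}j^{-k}.
\]
For $j\geq k-1$, the expression $\binom j{k-1}j^{-k}$ is a log-concave function of $1/j$, so it is unimodal in $j$. Comparing consecutive values shows that it peaks at $j=5,8,13$ for $k=4,5,6$, respectively.

\begin{lemma}\label{lem:derivatives}
For every packing $H$ on $[h]$ and every $x\in\Delta_h$,
\[
\sum_{i=1}^h\partial_i\Lambda_H(x)\leq(k+1)\beta(h).
\]
If $k=6$ and $h=12$, then equality implies that $H\cong W_6$ and $x$ is uniform.
\end{lemma}
\begin{proof}
Differentiating gives
\begin{equation}\label{eq:der}
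\sum_{i=1}^h\partial_i\Lambda_H(x)=\sum_{e\in H}\sum_{i\in e}x^{e\setminus\{i\}}x(e\setminus\{i\})+2k\sum_{e\in H}x^e.
\end{equation}
As $H$ is a packing, the double sum is at most $\Psi(x)=\sum_{|S|=k-1}x^Sx(S)$. On $\Delta_h$ we have $\Psi=E_{k-1}-kE_k$, where $E_j$ is the $j$-th elementary symmetric polynomial. If we vary $x_i$ and $x_j$ while keeping their sum fixed, then $\Psi$ has the form $A+Bx_ix_j$. Consider two positive coordinates of a maximizer. Either $B>0$ and they are equal, or one of them can be made zero without decreasing $\Psi$. So a maximizer with smallest support is uniform on its support, and $\max_{\Delta_h}\Psi=(k-1)\beta(h)$.

Let $y\in\Delta_h$ maximize $\sum_{e\in H}y^e$. Denote the maximum by $\rho$ and the size of the support of $y$ by $j$. By Lagrange multipliers and Euler's identity, the partial derivatives on the support all equal $k\rho$. Since $H$ is a packing, their sum is at most $E_{k-1}(y)$. By Maclaurin's inequality, $jk\rho\leq\binom j{k-1}j^{-(k-1)}$. So the last term of \eqref{eq:der} is at most $2\beta(h)$, and the inequality follows.

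Suppose that $k=6$, $h=12$ and equality holds. Then $x$ maximizes $\Psi$. Since $\beta(11)<\beta(12)$, no maximizer of $\Psi$ has a zero coordinate, and the argument above shows that $x$ is uniform. The double sum equals $\Psi(x)$, so every $5$-set lies in an edge.
\end{proof}

For $k=6$, Lemma~\ref{lem:derivatives} is too weak to exclude small supports. For these we again use a random choice.

\begin{lemma}\label{lem:eleven}
If $H$ is a $6$-uniform packing on $[h]$ with $h\leq11$, and $x\in\Delta_h$, then $\Lambda_H(x)\leq\frac{127}{125}6^{-6}<\frac{33}{32}6^{-6}$.
\end{lemma}
\begin{proof}
By adding isolated vertices and by continuity, we may assume that $h=11$ and all $x_i$ are positive. Let $\xi_1,\dots,\xi_{11}$ be independent exponential random variables with rates $x_1,\dots,x_{11}$. For $e\in H$, let $Y_e=\max_{i\in e}\xi_i$, and let $\tau_e$ be the second smallest of the five values $\xi_j$ with $j\notin e$. If $Y_e<\tau_e$, then $e$ lies among the seven vertices with the smallest values. Seven vertices span at most one edge of $H$, so
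\begin{equation}\label{eq:clocks}
\sum_{e\in H}\PP(Y_e<\tau_e)\leq1.
\end{equation}

Fix $e$, and put $s=x(e)$ and $u=1-s$. Let $Y$ be the largest of six exponential variables of rate $s/6$, and let $\tau$ be the second smallest of five exponential variables of rate $u/5$. We take all of these variables independent of each other and of the $\xi_i$. By convexity,
\[
\PP(\tau_e>t)=\ee^{-ut}\Big(\sum_{j\notin e}\ee^{x_jt}-4\Big)\geq5\ee^{-4ut/5}-4\ee^{-ut}=\PP(\tau>t).
\]
The function $z\mapsto(1-\ee^{-zt})/z=\int_0^t\ee^{-zv}\,dv$ is log-convex. Therefore
\[
\PP(Y_e<t)=\prod_{i\in e}(1-\ee^{-x_it})\geq x^e(6/s)^6\,\PP(Y<t).
\]
It follows that $\PP(Y_e<\tau_e)\geq\PP(Y_e<\tau)\geq x^e(6/s)^6\,\PP(Y<\tau)$. The variable $Y$ is distributed as a sum of independent exponential variables with rates $is/6$ for $1\leq i\leq6$. Hence $\EE\,\ee^{-\theta Y}=\prod_{i=1}^6\frac s{s+6\theta/i}$. Using this with $\theta=4u/5$ and $\theta=u$, we obtain
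\begin{equation}\label{eq:prob}
\PP(Y_e<\tau_e)\geq6^6x^e\Big(\frac5{D_1}-\frac4{D_2}\Big),
\end{equation}
where
\begin{align*}
D_1&=(1+3.8u)(1+1.4u)(1+0.6u)(1+0.2u)(1-0.04u)(1-0.2u),\\
D_2&=(1+5u)(1+2u)(1+u)(1+0.5u)(1+0.2u).
\end{align*}

We need two estimates for $0\leq u\leq1$; all decimals in them are exact. First,
\[
\frac{D_1}{1+0.2u}=1+5.56u+7.056u^2+1.2128u^3-0.69856u^4+0.025536u^5,
\]
which is at most $1+5.56u+7.06u^2+1.22u^3$. Consequently,
\begin{align*}
\frac{(1+2.5u)D_1}{1+0.2u}&\leq1+8.06u+20.96u^2+18.87u^3+3.05u^4\\
&\leq1+8.5u+21u^2+18.5u^3+5u^4=\frac{D_2}{1+0.2u}.
\end{align*}
So the bracket in \eqref{eq:prob} is at least $(1+12.5u)/D_2$. Second,
\[
sD_2=1+7.7u+u(14u-14u^3-7.7u^4)-u^6\leq1+12.7u.
\]
Indeed, the concave function $14u-14u^3-7.7u^4$ lies below its tangent at $1/2$, which is $4.76875-0.35(u-1/2)<5$. Altogether,
\[
\PP(Y_e<\tau_e)\geq6^6x^es\cdot\frac{1+12.5u}{1+12.7u}\geq\frac{125}{127}\,6^6x^ex(e),
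\]
and \eqref{eq:clocks} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
It suffices to consider a vector $x$ that maximizes $\Lambda_H$ on $\Delta_h$. After deleting vertices we may assume that all $x_i$ are positive. Then $\partial_i\Lambda_H(x)=(k+1)\Lambda_H(x)$ for every $i$, so Lemma~\ref{lem:derivatives} gives $\Lambda_H(x)\leq\beta(h)/h$.

If $k=4$ and $h\geq6$, this is at most $1/375<4^{-4}$. If $k=5$ and $h\geq7$, it is at most $10/8^5<5^{-5}$. A packing on at most $k+1$ vertices has at most one edge, and $x^ex(e)\leq k^{-k}$ with equality only if $x$ is uniform on $e$. This settles $k=4,5$.

Let $k=6$. If $h\geq13$, then $\beta(h)/h\leq99/13^6<66/12^6$. If $h\leq11$, we apply Lemma~\ref{lem:eleven}. Finally, $\beta(12)/12=\lambda$, and Lemma~\ref{lem:derivatives} gives the case of equality.
\end{proof}

\section{Proof of Theorem~\ref{thm:higher}}\label{sec:higher}

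For large $n$, the Tur\'an number of $T_4$ was determined by Pikhurko~\cite{Pik}, and those of $T_5$ and $T_6$ by Norin and Yepremyan~\cite{NY}. We adapt their strategy of combining symmetrization with an analysis near the extremal construction. That symmetrization is compatible with $\ell_p$-norms was shown in \cite{CILLP}, and the vertex removal argument follows \cite{BCL}.

We keep $k,W,m,\lambda$ from Section~\ref{sec:packings}. Asymptotic statements refer to sequences of $k$-graphs $G$ whose order $n$ tends to infinity. Call $G$ \emph{near-extremal} if it is $T_k$-free and $\co_2(G)\geq(\lambda-o(1))n^{k+1}$. By \eqref{eq:blowup}, balanced blow-ups of $W$ are near-extremal. Let $\dist(G)$ be the minimum of $|G\triangle B|$ over all balanced blow-ups $B$ of $W$ on $V(G)$.

\begin{theo}\label{thm:stability}
If $G$ is near-extremal, then $\dist(G)=o(n^k)$.
\end{theo}

We prepare the proof with four lemmas.

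\begin{lemma}\label{lem:symm}
Let $G$ be $T_k$-free. There are separated $k$-graphs $G_0,\dots,G_s$ on $V(G)$ such that $|G\triangle G_0|\leq kn^{k-1}$, the $k$-graph $G_s$ is a blow-up of a packing, and
\[
|G_i\triangle G_{i+1}|\leq n^{k-1},\qquad\co_2(G_i)<\co_2(G_{i+1})\qquad\text{for }0\leq i<s.
\]
In particular, $\co_2(G)\leq\lambda n^{k+1}+O(n^k)$.
\end{lemma}
\begin{proof}
While some $(k-1)$-set has codegree between $1$ and $k-1$, delete all edges containing it. This removes at most $kn^{k-1}$ edges; call the result $G_0$. Suppose that in $G_0$ two vertices $x,y\in N(S)$ are adjacent. Choose an edge $e\supseteq\{x,y\}$ with $|e\cap S|$ minimal. As $G_0$ is $T_k$-free, there is a vertex $v\in e\cap S$. Since $d(e\setminus\{v\})\geq k>|S|$, we can replace $v$ by a vertex outside $S$, a contradiction. So $G_0$ is separated.

Suppose that $G_i$ has non-adjacent vertices $u,v$ with different links. Let $G^u$ arise by turning $v$ into a copy of $u$, and define $G^v$ symmetrically. Both are blow-ups of subgraphs of $G_i$, so both are separated. Moreover,
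\[
\co_2(G^u)+\co_2(G^v)-2\co_2(G_i)=2|L(u)\triangle L(v)|>0.
\]
Indeed, the contributions of the sets containing $u$ or $v$ cancel, a set in $L(u)\triangle L(v)$ of codegree $d$ contributes $(d+1)^2+(d-1)^2-2d^2=2$, and all other codegrees are unchanged. Let $G_{i+1}$ be one of $G^u,G^v$ with the larger value of $\co_2$.

When this process ends, two vertices have the same link exactly if they are non-adjacent. So $G_s$ is a blow-up of a separated $k$-graph whose vertices are pairwise adjacent, and such a $k$-graph is a packing. The last assertion follows from \eqref{eq:blowup} and Theorem~\ref{thm:weighted}.
\end{proof}

For $v\in V(G)$, let
\begin{equation}\label{eq:q}
q(v)=\co_2(G)-\co_2(G-v)=\sum_{S\ni v}d(S)^2+\sum_{S\in L(v)}(2d(S)-1).
\end{equation}
We say that $v$ is \emph{$\eta$-light} if $q(v)<(1-\eta)(k+1)\lambda|V(G)|^k$.

\begin{lemma}\label{lem:delete}
Fix $\eta\in(0,1)$ and let $G$ be near-extremal. Delete $\eta$-light vertices one at a time, as long as the current $k$-graph has one. Then only $o(n)$ vertices are deleted. Hence the result is near-extremal, and $\dist$ changes by $o(n^k)$.
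\end{lemma}
\begin{proof}
If $n'$ vertices remain, then Lemma~\ref{lem:symm} gives
\[
(\lambda-o(1))n^{k+1}\leq\lambda n'^{\,k+1}+(1-\eta)\lambda\big(n^{k+1}-n'^{\,k+1}\big)+O(n^k).
\]
Thus $n'=n-o(n)$.
\end{proof}

\begin{lemma}\label{lem:blowupstable}
If $G$ is a near-extremal blow-up of a packing, then $\dist(G)=o(n^k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:delete} we may assume that no vertex is $\frac12$-light. Let $G$ be the blow-up of the packing $H$ with positive class sizes $y_1,\dots,y_h$. By \eqref{eq:blowup} and convexity, a vertex $v$ in the $i$-th class has $q(v)\leq n^k\partial_i\Lambda_H(y/n)$. Lemma~\ref{lem:derivatives} now gives $h\lambda/2\leq\beta(h)\leq1$, so $h$ is bounded. Every subsequence therefore has a further subsequence along which $H$ is fixed and $y/n$ converges. By Theorem~\ref{thm:weighted}, the limit is uniform on an induced copy of $W$.
\end{proof}

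\begin{lemma}\label{lem:local}
There is an $\varepsilon\in(0,1)$ such that the following holds for large $n$. If $G$ is $T_k$-free, has no $\varepsilon$-light vertex and satisfies $\dist(G)\leq\varepsilon n^k$, then some blow-up $B$ of $W$ on $V(G)$ satisfies
\[
\co_2(G)\leq\co_2(B)-\frac nm|G\triangle B|.
\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$ and $\varepsilon\to0$. All estimates below are uniform over the vertices and sets involved. Put
\[
t=\frac nm,\qquad\ell=\frac1m\binom m{k-1}=\frac1{k-1}\binom{m-1}{k-2},
\]
so that $\lambda n^k=\ell t^k$. Take a balanced blow-up of $W$ that differs from $G$ in $o(n^k)$ edges. Let $V_1,\dots,V_m$ be its classes, and let $L_i$ be the link of a vertex of $V_i$ in this blow-up. Call a set \emph{transversal} if it meets each class at most once. The families $L_1,\dots,L_m$ partition the transversal $(k-1)$-sets, and $|L_i|=(\ell+o(1))t^{k-1}$. A vertex $u$ of $G$ is \emph{$(i,\delta)$-typical} if $|L_i\setminus L(u)|\leq\delta n^{k-1}$.

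\begin{claim}\label{cl:typical}
Let $u$ be $(i,\delta)$-typical, where $\delta=o(1)$.
\begin{itemize}
\item[(i)] If $v$ is adjacent to $u$, then $|L(v)\cap L_i|\leq\delta n^{k-1}+kn^{k-2}$. In particular, $v$ is not $(i,\delta)$-typical.
\item[(ii)] If $u\in N(S)$, then $|N(S)\setminus V_i|=o(n)$.
\end{itemize}
\end{claim}
\begin{proof}
Fix an edge containing $u$ and $v$. Since $G$ is $T_k$-free, every member of $L(u)\cap L(v)$ meets this edge. This gives (i).

For (ii), a member of $L(u)$ that meets $N(S)$ must also meet $S$, again because $G$ is $T_k$-free. So only $o(n^{k-1})$ members of $L_i$ meet $N(S)$. On the other hand, any two vertices of $W$ are adjacent, so each vertex outside $V_i$ lies in $\Omega(n^{k-2})$ members of $L_i$.
\end{proof}

By averaging, there are $\delta=o(1)$ and sets $U_i\subseteq V_i$ of $(i,\delta)$-typical vertices with $|V_i\setminus U_i|=o(n)$. Claim~\ref{cl:typical}(ii) then shows that every codegree is at most $t+o(n)$. Since $\sum_{S\ni v}d(S)=(k-1)|L(v)|$, equation \eqref{eq:q} gives $q(v)\leq(k+1)(t+o(n))|L(v)|$. No vertex is $\varepsilon$-light, so
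\begin{equation}\label{eq:mindeg}
|L(v)|\geq(\ell-o(1))t^{k-1}\quad\text{for all }v\in V(G).
\end{equation}

\begin{claim}\label{cl:all}
There is a $\delta'=o(1)$ such that every vertex is $(i,\delta')$-typical for some $i$.
\end{claim}
\begin{proof}
Fix $v$, and let $J$ be the set of indices $i$ with $|L(v)\cap L_i|>\delta n^{k-1}+kn^{k-2}$. All but $o(n^{k-1})$ members of $L(v)$ lie in $U_1\cup\dots\cup U_m$. By Claim~\ref{cl:typical}(i), these members are transversal and avoid $V_i$ for every $i\in J$. In particular, \eqref{eq:mindeg} implies that $J\neq\emptyset$. Counting these members through their $(k-2)$-subsets and using the bound on codegrees, we get
\[
(k-1)|L(v)|\leq\binom{m-|J|}{k-2}t^{k-1}+o(n^{k-1}).
\]
Since $\binom{m-2}{k-2}<\binom{m-1}{k-2}$, inequality \eqref{eq:mindeg} forces $J=\{i\}$ for some $i$. So all but $o(n^{k-1})$ members of $L(v)$ belong to $L_i$, and the claim follows from \eqref{eq:mindeg}.
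\end{proof}

We may take $\delta'\geq\delta$. Partition $V(G)$ into sets $V_i'\supseteq U_i$ consisting of $(i,\delta')$-typical vertices, and let $B$ be the blow-up of $W$ with these classes. Put $b=|G\setminus B|$ and $\mu=|B\setminus G|$. As $|V_i\triangle V_i'|=o(n)$, we have $b=o(n^k)$.

By Claim~\ref{cl:typical}(i), every edge of $G$ meets each $V_i'$ at most once. Let $e\in G\setminus B$, let $v\in e\cap V_i'$, and put $S=e\setminus\{v\}$. The neighborhood of $S$ in $B$ is a class $V_j'$ with $j\neq i$. By Claim~\ref{cl:typical}(ii), the set $S$ lies in $t-o(n)$ edges of $B\setminus G$. By the Kruskal--Katona theorem, $b$ sets of size $k$ contain at least $b^{(k-1)/k}$ sets of size $k-1$. Hence $k\mu\geq(t-o(n))b^{(k-1)/k}$. Since $b^{1/k}=o(n)$, this gives $b\leq o(1)\mu$.

Finally,
\[
\co_2(B)-\co_2(G\cap B)\geq\sum_Sd_B(S)\big(d_B(S)-d_{G\cap B}(S)\big)\geq(t-o(n))k\mu,
\]
while $\co_2(G)\leq\co_2(G\cap B)+2knb$. So for large $n$,
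\[
\co_2(G)\leq\co_2(B)-(kt-o(n))\mu\leq\co_2(B)-t(\mu+b),
\]
and $G$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $\varepsilon$ be as in Lemma~\ref{lem:local}. Suppose that $\dist(G)\geq2cn^k$ along a subsequence, where $0<c<\varepsilon$. The $k$-graphs $G_0,\dots,G_s$ of Lemma~\ref{lem:symm} are all near-extremal. We have $\dist(G_0)>cn^k$, and $\dist(G_s)=o(n^k)$ by Lemma~\ref{lem:blowupstable}. Each step changes $\dist$ by at most $n^{k-1}$, so some $G_i$ has $\dist(G_i)=(c+o(1))n^k$.

Apply Lemma~\ref{lem:delete} to $G_i$ with $\eta=\varepsilon$. We obtain a near-extremal $G'$ with $\dist(G')=(c+o(1))n^k$, to which Lemma~\ref{lem:local} applies. Let $B$ be the resulting blow-up of $W$. By Theorem~\ref{thm:weighted}, $\co_2(B)\leq\lambda n^{k+1}$. Hence $|G'\triangle B|=o(n^k)$, and $B$ is near-extremal. Lemma~\ref{lem:blowupstable} gives $\dist(B)=o(n^k)$, so $\dist(G')=o(n^k)$, a contradiction.
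\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $M_n=(\lambda+o(1))n^{k+1}$ be the largest codegree squared sum of an $n$-vertex blow-up of $W$. Let $y$ be the vector of class sizes of a blow-up attaining $M_{n-1}$. By Euler's identity, $\partial_i\Lambda_W(y)\geq(k+1)M_{n-1}/(n-1)$ for some $i$. Adding a vertex to the $i$-th class and using convexity, we get
\begin{equation}\label{eq:increment}
M_n-M_{n-1}\geq(1-o(1))(k+1)\lambda n^k.
\end{equation}

Let $G$ attain $\exco_2(n,T_k)$, so that $\co_2(G)\geq M_n$. Apply Lemma~\ref{lem:delete} with $\eta$ equal to the $\varepsilon$ of Lemma~\ref{lem:local}. Call the result $G'$ and its order $n'$. By \eqref{eq:increment} we have $\co_2(G')\geq M_{n'}$, with strict inequality if $n'<n$. By Theorem~\ref{thm:stability} and Lemma~\ref{lem:local}, there is a blow-up $B$ of $W$ with $\co_2(G')\leq M_{n'}-\frac{n'}m|G'\triangle B|$. Hence $n'=n$ and $G=B$.

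Now let $y$ be the vector of class sizes of $G$. If $k\in\{4,5\}$, then $\co_2(G)=ny_1\cdots y_k$, so $G$ is balanced. This proves (a).

Let $k=6$. Write $y_i=t+z_i$ with $t=n/12$. Then $\sum z_i=0$, and $z_i=o(n)$ by the equality case of Theorem~\ref{thm:weighted} and compactness. The design $W_6$ has $132$ edges, with $66$ through each vertex and $30$ through each pair. Expanding, we find
\[
\Lambda_W(y)=792t^7+t^5\Big(66\sum_iz_i^2+240\sum_{i<j}z_iz_j\Big)+R=792t^7-54t^5\sum_iz_i^2+R.
\]
Here $R$ is a homogeneous polynomial of degree $7$ in $t$ and the $z_i$, and each of its terms has degree at least $3$ in the $z_i$. Suppose that $D=\max y_i-\min y_i\geq2$, and note that $|z_i|\leq D=o(t)$. Moving a vertex from a largest class to a smallest one decreases $\sum z_i^2$ by $2(D-1)\geq D$. It changes $R$ by $O(t^4D^2)=o(t^5D)$. So it increases $\co_2$, a contradiction. Thus $G$ is balanced.

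It remains to consider $n=12s+6$. Let $J\subseteq V(W_6)$ index the six larger classes, and put $\varphi(i)=(s+1)^is^{6-i}(6s+i)$. Write $\varphi(i)=\sum_{j=0}^6c_j\binom ij$ for $0\leq i\leq6$. Then
\[
\co_2(G)=\sum_{e\in W_6}\varphi(|e\cap J|)=\sum_{j=0}^6c_j\sum_{e\in W_6}\binom{|e\cap J|}j.
\]
For $j\leq5$ the inner sum does not depend on $J$, because all $j$-sets lie in equally many edges. For $j=6$ it equals $1$ if $J\in W_6$, and $0$ otherwise. Since
\[
c_6=\sum_{i=0}^6(-1)^{6-i}\binom6i\varphi(i)=12s+6>0,
\]
the set $J$ is an edge. This proves (b). The values of $\sigma(T_k)$ are $(k-1)!\,\lambda$.

For (c), let $k\geq6$, and add the same $k-6$ new vertices to every edge of $W_6$. The result is a $k$-uniform packing $H$. Give the new vertices weight $1/k$ and the twelve old vertices weight $1/(2k)$. For this vector $x$,
\[
\Lambda_H(x)=\frac{132}{64}\Big(1-\frac3k\Big)k^{-k}\geq\frac{33}{32}k^{-k}.
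\]
Since $\co_2(S_n^k)\leq k^{-k}n^{k+1}$, the claim follows from \eqref{eq:blowup}.
\end{proof}

\section{Further Discussion}\label{sec:discussion}

\subsection{Concave functions}
Convexity cannot be omitted from Theorem~\ref{thm:convex}. For $f(d)=d^{1/6}$ and large $n$, balanced blow-ups of the Fano plane beat both the full star and every $3$-partite $3$-graph; see~\cite{CILLP}.

\subsection{Higher uniformities}
Unlike Theorem~\ref{thm:two}, Theorem~\ref{thm:higher} is proved only for large $n$. The argument of Section~\ref{sec:F5} does not carry over directly. For example, the $4$-sets that meet a fixed $4$-set $e$ in at least three vertices form a $T_4$-free $4$-graph, in which all four triples of $e$ have codegree $n-3$. No edge of this kind occurs in a $4$-uniform full star or in a $4$-partite $4$-graph with $n\geq5$.

\begin{problem}
Determine $\exco_2(n,T_4)$ for every $n\geq7$.
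\end{problem}

For $k\geq7$, Theorem~\ref{thm:higher}(c) rules out $S_n^k$ but does not identify an extremal construction.

\begin{problem}
Determine $\sigma(T_k)$ for some $k\geq7$.
\end{problem}

\end{document}
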